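# Phonon-Induced Superconductivity and Antiferromagnetism for Lattice Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We study a single half-filled band on $\mathbb Z^d$ whose nearest-neighbour hopping is modulated by quantized optical phonons, namely the bond Su-Schrieffer-Heeger model. The electrons have no direct interaction. The bare hopping is small: it may vanish, run along one axis, or carry flux $\pi$. For every sufficiently large but finite phonon frequency, we prove that superconducting, charge-density-wave and Néel long-range order are present at low temperatures in dimensions $d\ge3$. Using a recent theorem on the square-lattice Heisenberg antiferromagnet, we obtain the same orders in the ground state for $d=2$. The main step is a finite-size criterion for long-range order which holds at every phonon frequency.

## 1 Introduction

We ask whether the coupling to lattice vibrations is, on its own, enough to make electrons superconduct. The Bardeen-Cooper-Schrieffer theory [1] replaces the phonons by an instantaneous attraction and then makes a mean-field approximation. As far as we know, superconducting long-range order has not been proved for any one-band, short-range Hamiltonian in which the electrons interact only through quantized phonons.

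We give such a proof for the bond Su-Schrieffer-Heeger (SSH) model [2,3], where an oscillator on each bond modulates the hopping across that bond. Quantum Monte Carlo studies on the square lattice [4,5] found that fast phonons of this kind induce Néel order. An O(4) symmetry makes this order degenerate with $s$-wave pairing and with a charge-density wave. The same order was found at small bare hopping in [6], where a further term of the same symmetry was included. We establish all three orders for small bare hopping with zero amplitude, with amplitude along one axis only, or with flux $\pi$.

Earlier rigorous work on electron-phonon systems treats the spin and the uniqueness of ground states [7,8], and charge order in Holstein-type models [9,10]. The latter breaks only a discrete symmetry. Superconducting order has been proved in models without phonons. Koma [11] obtained it for $d\ge3$ with flux $\pi$ and an instantaneous pair-hopping term. Mishra and Senthilkumar [12] obtained Néel and pairing order for the strongly coupled Hubbard model, in the ground state for $d\ge2$ and at positive temperatures for $d\ge4$.

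At infinite frequency and zero bare hopping, the SSH model reduces to a Heisenberg-type antiferromagnet [4,6]. Closeness to this limit controls only local quantities, and so does not by itself give long-range order. Moreover, at finite frequency the Hamiltonian contains no term quadratic in the order parameter. The usual proof of an infrared bound [14,15,16] starts from such a term.

Our proof rests on two observations. First, the retarded interaction does contain a quadratic term for a product of two fermion fields at nearby imaginary times. Second, if the time separation shrinks as the length scale grows, the error in replacing this product by the true order parameter is summable over the scales. Hence order at one large scale persists at all scales.

We use the reflection positivity of fermions with flux $\pi$ [19,20,21], with the hopping pattern and the gauge argument of [11], in the Grassmann form of [22]. Infrared bounds for Grassmann bilinears go back to [23]. The plan of comparing with the Heisenberg model on finitely many scales and then passing to all scales is also that of [12], where the passage is made by a different method.

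## 2 Model and main results

Let $d\ge2$ and $L\ge2$, and let $\Lambda=\{-L+1,\ldots,L\}^d$ be the periodic lattice with $N=(2L)^d$ sites. Put $\varepsilon_x=(-1)^{x^{(1)}+\cdots+x^{(d)}}$. Each site carries electron operators $c_{x\uparrow},c_{x\downarrow}$. Each nearest-neighbour bond $b=\{x,y\}$ carries a boson $a_b$ with the displacement $Q_b=a_b+a_b^\dagger$. We write
$$K_b=K_{b\uparrow}+K_{b\downarrow},\qquad K_{b\uparrow}=c_{x\uparrow}^\dagger c_{y\uparrow}+c_{y\uparrow}^\dagger c_{x\uparrow},$$
and similarly for $K_{b\downarrow}$. The Hamiltonian is
$$H=H_{\rm ph}-\sum_b(t_b+gQ_b)K_b,\qquad H_{\rm ph}=\omega\sum_ba_b^\dagger a_b, \tag{2.1}$$
with $\omega,g>0$. The strength of the induced interaction is $\lambda=g^2/\omega$.

For $b=\{x,x+e_j\}$, the bare hopping is $t_b=t_j\eta_b$, where $t_j\ge0$ and
$$\eta_b=(-1)^{x^{(1)}+\cdots+x^{(j-1)}}\times\begin{cases}1,&x^{(j)}\ne L,\\(-1)^{L+1},&x^{(j)}=L.\end{cases} \tag{2.2}$$
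Put $t=\max_jt_j$. For $t=0$, all hopping is phonon-assisted. For $t_2=\cdots=t_d=0$, the bare hopping is uniform along parallel chains. When every $t_j$ is positive, each plaquette has flux $\pi$.

We denote by $\langle\cdots\rangle$ the Gibbs state of $H$ on the full Fock space at inverse temperature $\beta$. The case $\beta=\infty$ means the limit $\beta\to\infty$ at fixed $\Lambda$. Let $\Delta_x=c_{x\downarrow}c_{x\uparrow}$ and $n_x=n_{x\uparrow}+n_{x\downarrow}$, and let $\mathbf S_x$ be the electron spin. As shown in Sec. 3, one has $\langle n_x\rangle=1$ and
$$C(x,y):=4\langle\Delta_x^\dagger\Delta_y\rangle=2\varepsilon_x\varepsilon_y\langle(n_x-1)(n_y-1)\rangle=\tfrac83\,\varepsilon_x\varepsilon_y\langle\mathbf S_x\cdot\mathbf S_y\rangle. \tag{2.3}$$
Thus all three long-range orders are measured by
$$q_\Lambda=\frac1{N^2}\sum_{x,y}C(x,y).$$

**Theorem 1.** *For each $d\ge2$, there are $c_0>0$ and $L_0$ with the following property. Suppose that $\lambda/\omega\le c_0$, $t/\lambda\le c_0$ and $L\ge L_0$.*

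*(i) If $d\ge3$ and $1/c_0\le\beta\lambda\le\infty$, then $q_\Lambda\ge0.01$.*

*(ii) If $d=2$ and $\beta=\infty$, then $q_\Lambda\ge0.003$.*

The parameters $\omega,g,t_j,\beta$ are held fixed as the volume grows. For $t=0$ and $d\ge3$, the theorem gives superconducting order at every sufficiently weak coupling $g/\omega$, for all temperatures below $c_0g^2/\omega$.

*Remark:* Part (ii) uses a result of [12] which rests on the computer-assisted bound of [13]. It is stated in Proposition 7. Part (i) does not use it. We do not compute $c_0$. Theorem 1 does not cover slow phonons, other fillings, or nonzero flux-free hopping in two or more directions, which is the case simulated in [4,5].

Let $\mathcal L$ be the nonnegative graph Laplacian of $\Lambda$, and let $p_s=e^{-s\mathcal L}$. The order on the length scale $\sqrt s$ is
$$q_\Lambda(s)=\frac1N\sum_{x,y}p_s(x,y)C(x,y).$$

**Theorem 2.** *Let $A\ge1$, $\omega\ge\lambda/A$ and $t\le A\lambda$. Suppose either that $d\ge3$ and $\beta\lambda\ge1/A$, or that $d=2$ and $\beta=\infty$. Then, for all $L$ and all $s\ge1$,*
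$$0\le q_\Lambda(s)-q_\Lambda\le C_A\,s^{-1/4}, \tag{2.4}$$
*where $C_A$ depends only on $A$ and $d$.*

No parameter is assumed small here, and the bound is uniform as $\omega\to\infty$.

Finally, put $P=\sum_x(\Delta_x+\Delta_x^\dagger)$, and let $\langle\cdots\rangle_B$ be the Gibbs state of $H-BP$.

**Corollary 3.** *Under the conditions of Theorem 1, the U(1) symmetry is spontaneously broken:*
$$\liminf_{B\searrow0}\ \liminf_{L\to\infty}\ N^{-1}\langle P\rangle_B\ \ge\ 0.4\liminf_{L\to\infty}q_\Lambda>0.$$

## 3 Local order parameters and the O(4) symmetry

We recall the Majorana form of the model [5,6]. Let $\zeta_x=1$ if $\varepsilon_x=1$, and $\zeta_x=i$ otherwise. Define Hermitian operators $\gamma_x^\alpha$ by
$$c_{x\uparrow}=\tfrac12\zeta_x(\gamma_x^1+i\gamma_x^2),\qquad c_{x\downarrow}=\tfrac12\zeta_x(\gamma_x^3+i\gamma_x^4).$$
They satisfy $\{\gamma_x^\alpha,\gamma_y^{\alpha'}\}=2\delta_{xy}\delta_{\alpha\alpha'}$. For $b=\{x,y\}$,
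$$K_b=\varepsilon_xK_{xy},\qquad K_{xy}=\frac i2\sum_{\alpha=1}^4\gamma_x^\alpha\gamma_y^\alpha=-K_{yx}. \tag{3.1}$$
Hence $H$ is invariant under O(4) acting on the index $\alpha$. These transformations are implemented by unitary operators.

For $\alpha\ne\alpha'$, put $M_x^{\alpha\alpha'}=i\gamma_x^\alpha\gamma_x^{\alpha'}$. Then
$$M_x^{12}=2n_{x\uparrow}-1,\qquad M_x^{34}=2n_{x\downarrow}-1,\qquad \Delta_x=\frac{\varepsilon_x}4\left(M_x^{32}+M_x^{41}+iM_x^{42}+iM_x^{13}\right). \tag{3.2}$$
Consider any O(4)-invariant state. Changing the sign of one index shows that a single $M$ has zero mean. For the same reason, a product of two $M$'s has zero mean unless both carry the same pair of indices. Permuting the indices shows that the remaining means do not depend on the pair. Together with spin rotation invariance, this gives $\langle n_x\rangle=1$, the identities (2.3), and
$$C(x,y)=\varepsilon_x\varepsilon_y\langle M_x^{12}M_y^{12}\rangle. \tag{3.3}$$

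The operators $\boldsymbol\sigma_x=-(M_x^{23},M_x^{31},M_x^{12})$ obey the algebra of the Pauli matrices and commute at different sites. Squaring (3.1) yields
$$K_b^2=1-\frac12\sum_{\alpha<\alpha'}M_x^{\alpha\alpha'}M_y^{\alpha\alpha'}.$$
Therefore, in every O(4)-invariant state,
$$\langle K_b^2\rangle=1-\langle\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y\rangle,\qquad C(x,y)=\tfrac13\varepsilon_x\varepsilon_y\langle\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y\rangle. \tag{3.4}$$
On the subspace with one electron at every site, $\gamma_x^1\gamma_x^2\gamma_x^3\gamma_x^4$ is a constant independent of $x$. There, $K_b^2=1-\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y$ holds as an operator identity.

## 4 Retarded interaction

Let $\beta<\infty$. To each $z=(x,\alpha,\tau)$ with $\tau\in[0,\beta]$, we attach an anticommuting symbol $\psi(z)=\psi_x^\alpha(\tau)$. Let $\mathfrak G$ consist of the series
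$$F=\sum_{n\ge0}\int\psi(z_1)\cdots\psi(z_n)\,\nu_n(dz_1\cdots dz_n),\qquad\|F\|:=\sum_n\|\nu_n\|<\infty,$$
where the $\nu_n$ are antisymmetric complex measures with the total variation norm. This is a Banach algebra, and its even elements are central. Integrals of its elements are understood as mixtures of measures.

Define a linear functional by
$$\mathcal I\bigl(\psi(z_1)\cdots\psi(z_n)\bigr)={\rm Pf}\bigl[\delta_{x_kx_l}\delta_{\alpha_k\alpha_l}\,{\rm sgn}(\tau_k-\tau_l)\bigr]_{k,l=1}^n, \tag{4.1}$$
with ${\rm sgn}\,0=0$ and with the value zero for odd $n$. For $\tau_1>\cdots>\tau_n$, this is the normalized trace of $\gamma_{x_1}^{\alpha_1}\cdots\gamma_{x_n}^{\alpha_n}$. When some times coincide, it is the average over the ways of ordering them. Thus $|\mathcal I(F)|\le\|F\|$. Also, $\mathcal I(FG)=\mathcal I(F)\mathcal I(G)$ when $F$ and $G$ involve disjoint sets of sites.

Let $K_b(\tau)$ and $K_{xy}(\tau)$ be given by (3.1) with $\psi(\tau)$ in place of $\gamma$, so that $\|K_b(\tau)\|\le2$. The Feynman-Kac formula replaces the $Q_b$ by independent centered Gaussian processes with covariance $D(\tau-\tau')$, where
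$$D(\tau)=\frac{\cosh\omega(\beta/2-|\tau|)}{\sinh(\beta\omega/2)}\ge e^{-\omega|\tau|},\qquad\int_0^\beta D(\tau-\tau')\,d\tau'=\frac2\omega. \tag{4.2}$$
Expand the time-ordered exponential of the electron operators. For $X=\psi(z_1)\cdots\psi(z_n)$ with decreasing times, this gives
$${\rm Tr}\bigl[e^{-(\beta-\tau_1)H}\gamma_{x_1}^{\alpha_1}e^{-(\tau_1-\tau_2)H}\cdots\gamma_{x_n}^{\alpha_n}e^{-\tau_nH}\bigr]=Z_0\,\mathbb E\,\mathcal I\Bigl(X\,e^{\sum_b\int(t_b+gQ_b(\tau))K_b(\tau)d\tau}\Bigr), \tag{4.3}$$
where $Z_0>0$ does not depend on $X$. The expansion is dominated by the integrable quantity $\exp(2\sum_b\int|t_b+gQ_b(\tau)|d\tau)$. After the Gaussian average, the right-hand side is $Z_0\mathcal I(Xe^{\mathcal S})$, with
$$\mathcal S=\sum_bt_b\int K_b(\tau)\,d\tau+\frac{g^2}2\sum_b\iint D(\tau-\tau')K_b(\tau)K_b(\tau')\,d\tau\,d\tau'. \tag{4.4}$$

We write $\langle\!\langle F\rangle\!\rangle=\mathcal I(Fe^{\mathcal S})/\mathcal I(e^{\mathcal S})$. On monomials, this is the time-ordered Gibbs expectation. Hölder's inequality for trace norms, applied to the left-hand side of (4.3), gives
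$$|\langle\!\langle F\rangle\!\rangle|\le\|F\|. \tag{4.5}$$

**Lemma 4.** *Put $J=t+4\lambda$.*

*(a) If the monomial $X$ contains no symbol with the indices $(x,\alpha)$, then*
$$\bigl|\langle\!\langle(\psi_x^\alpha(\tau)-\psi_x^\alpha(\tau'))X\rangle\!\rangle\bigr|\le2dJ|\tau-\tau'|.$$

*(b) For every bond $b=\{x,y\}$ and all $\alpha,\alpha'$, one has $|\langle(t_b+gQ_b)\gamma_x^\alpha\gamma_y^{\alpha'}\rangle|\le J$.*

*Proof:* Let $\partial$ be the odd derivation defined by
$$\partial\psi_y^{\alpha'}(u)=\delta_{xy}\delta_{\alpha\alpha'}[{\rm sgn}(\tau-u)-{\rm sgn}(\tau'-u)].$$
Expanding (4.1) along its first row gives $\mathcal I((\psi_x^\alpha(\tau)-\psi_x^\alpha(\tau'))F)=\mathcal I(\partial F)$. We apply this to $F=Xe^{\mathcal S}$ term by term. Since $\partial X=0$, the expectation in (a) equals $\pm\langle\!\langle X\,\partial\mathcal S\rangle\!\rangle$.

The element $\partial K_b(u)$ vanishes unless $x\in b$ and $u$ lies between $\tau$ and $\tau'$, and its norm is at most $1$. By (4.2),
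$$\|\partial\mathcal S\|\le2d\,|\tau-\tau'|\,(t+4g^2/\omega).$$
Now (4.5) proves (a).

For (b), insert $Q_b(0)$ into (4.3) and integrate by parts in the Gaussian measure:
$$\langle gQ_b\gamma_x^\alpha\gamma_y^{\alpha'}\rangle=g^2\int_0^\beta D(\tau)\langle\!\langle K_b(\tau)\psi_x^\alpha(0)\psi_y^{\alpha'}(0)\rangle\!\rangle\,d\tau.$$
By (4.2) and (4.5), the modulus is at most $4\lambda$. ∎

## 5 Gauge transformations

Let $r$ be the reflection of $\Lambda$ in a pair of opposite planes which bisect bonds in the direction $j$. The planes divide $\Lambda$ into $\Lambda_-$ and $\Lambda_+=r\Lambda_-$. Each crossing bond has the form $\{x,rx\}$ with $x\in\Lambda_-$.

By (3.1), the bare hopping on a bond in the direction $k$ is $t_ku_{xy}K_{xy}$, where $u_{xy}=\varepsilon_x\eta_{\{x,y\}}=-u_{yx}$. Define another antisymmetric sign function $v$ by
$$v_{xy}=u_{xy},\quad v_{rx,ry}=-u_{xy}\quad(x,y\in\Lambda_-),\qquad v_{x,rx}=1\quad(x\in\Lambda_-). \tag{5.1}$$

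**Lemma 5.** *There are signs $s_x$ such that $v_{xy}=s_xs_yu_{xy}$ on every bond.*

*Proof:* It suffices that $u$ and $v$ have equal products around every plaquette and every straight cycle winding around the torus. By (2.2), all these products are $-1$ for $u$. The same is true for $v$ on cycles inside one half, since the cycles have even length.

A crossing plaquette $(x,rx,ry,y)$ gives $1\cdot(-u_{xy})\cdot(-1)\cdot(-u_{xy})=-1$. On a straight cycle in the direction $j$, the two halves give equal factors, and the two crossing bonds give $1$ and $-1$. ∎

The substitution $\psi_x^\alpha(\tau)\to s_x\psi_x^\alpha(\tau)$ preserves $\mathcal I$, the second sum in (4.4), and every even element supported at one site. We may therefore replace $u$ by $v$ whenever we use the reflection $r$.

## 6 Reflection positivity – Imaginary-time bilinears

Put $\Phi_x^{\alpha\alpha'}(\tau,\tau')=i\varepsilon_x\psi_x^\alpha(\tau)\psi_x^{\alpha'}(\tau')$, where $\alpha=\alpha'$ is allowed. Reordering the symbols gives, for $b=\{x,y\}$,
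$$K_b(\tau)K_b(\tau')=\frac14\sum_{\alpha,\alpha'}\Phi_x^{\alpha\alpha'}(\tau,\tau')\Phi_y^{\alpha\alpha'}(\tau,\tau'). \tag{6.1}$$
Choose $0<\delta\le T\le\beta$ with $\omega\delta\le1$, and set
$$\Omega=\{(\tau,\tau')\in[0,T]^2:|\tau-\tau'|\le\delta\},\qquad Y_x=\frac1{|\Omega|}\int_\Omega\Phi_x^{12}(\tau,\tau')\,d\tau\,d\tau'.$$
We have $|\Omega|\ge\delta T$ and $\|Y_x\|\le1$. On $\Omega$, (4.2) gives $D\ge1/e$. Further,
$$\int_\Omega\Phi_x^{12}\Phi_y^{12}=|\Omega|\,Y_xY_y+\int_\Omega(\Phi_x^{12}-Y_x)(\Phi_y^{12}-Y_y).$$
Consequently, the second sum in (4.4) can be written as
$$\sum_{b=\{x,y\}}\Bigl[\kappa Y_xY_y+\int V_x(w)V_y(w)\,\nu(dw)\Bigr],\qquad\kappa=\frac{g^2|\Omega|}{8e}\ge\frac{\lambda\omega\delta T}{8e}. \tag{6.2}$$
Here $\nu$ is a finite positive measure which does not depend on the bond. Each $V_x(w)$ is either some $\Phi_x^{\alpha\alpha'}(\tau,\tau')$ or $\Phi_x^{12}(\tau,\tau')-Y_x$.

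For a real function $f$ on $\Lambda$, define $Z(f)=\mathcal I(e^{\mathcal S_f})$, where
$$\mathcal S_f=\mathcal S+\kappa\sum_{\{x,y\}}\Bigl[(Y_x-Y_y)(f_x-f_y)-\frac12(f_x-f_y)^2\Bigr]. \tag{6.3}$$
In other words, the term $\kappa Y_xY_y$ in (6.2) is replaced by
$$\frac\kappa2\left[Y_x^2-(Y_x-f_x)^2\right]+\frac\kappa2\left[Y_y^2-(Y_y-f_y)^2\right]+\kappa(Y_x-f_x)(Y_y-f_y). \tag{6.4}$$

**Proposition 6.** *One has $|Z(f)|\le Z(0)$. If $\varphi$ is a real normalized eigenfunction of $\mathcal L$ with eigenvalue $E>0$, and $Y(\varphi)=\sum_x\varphi_xY_x$, then*
$${\rm Re}\,\langle\!\langle Y(\varphi)^2\rangle\!\rangle\le\frac1{\kappa E}. \tag{6.5}$$

*Proof:* Fix a reflection $r$, and use the gauge (5.1). Let $\theta$ be the antilinear map of $\mathfrak G$ which reverses the order of products and satisfies
$$\theta\psi_x^\alpha(\tau)=i\psi_{rx}^\alpha(\tau).$$
On a monomial of degree $2n$, the factor $i^{2n}$ cancels the sign from the reversal. Thus $\theta$ merely relabels the sites of an even monomial. Since $\mathcal I$ is real on monomials and vanishes on odd ones,
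$$\mathcal I(F\,\theta G)=\mathcal I(F)\,\overline{\mathcal I(G)}\qquad\text{for }F,G\text{ supported in }\Lambda_-. \tag{6.6}$$
Using $\varepsilon_{rx}=-\varepsilon_x$, we also find
$$\theta Y_x=Y_{rx},\qquad\theta V_x(w)=V_{rx}(w),\qquad\theta K_{xy}(\tau)=-K_{rx,ry}(\tau).$$

Let $\mathcal A(f)$ be the sum of the terms of $\mathcal S_f$ supported in $\Lambda_-$, including the one-site terms of (6.4). By (5.1), the corresponding sum for $\Lambda_+$ is $\theta\mathcal A(f\circ r)$. What remains from a crossing bond $\{x,rx\}$ is
$$\kappa(Y_x-f_x)\,\theta(Y_x-f_{rx})+\int V_x\,\theta V_x\,d\nu+\frac{t_j}2\sum_\alpha\int\psi_x^\alpha(\tau)\,\theta\psi_x^\alpha(\tau)\,d\tau.$$
Hence
$$\mathcal S_f=\mathcal A(f)+\theta\mathcal A(f\circ r)+\int U_w(f)\,\theta U_w(f\circ r)\,\pi(dw),$$
where $\pi$ is a finite positive measure. Each $U_w(f)$ is supported in $\Lambda_-$, depends only on $f|_{\Lambda_-}$, and has a parity independent of $f$.

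If $F_2$ and $G_2$ have equal parity, then $F_2\theta G_2$ is central, and so
$$(F_1\theta G_1)(F_2\theta G_2)=F_1F_2\,\theta(G_1G_2).$$
Expanding the exponential of the crossing terms and using (6.6), we obtain
$$Z(f)=\sum_{n\ge0}\frac1{n!}\int I_{\mathbf w}(f)\,\overline{I_{\mathbf w}(f\circ r)}\,\pi^{\otimes n}(d\mathbf w),\qquad I_{\mathbf w}(f)=\mathcal I\bigl(e^{\mathcal A(f)}U_{w_1}(f)\cdots U_{w_n}(f)\bigr).$$
The series converges absolutely. The Schwarz inequality gives
$$|Z(f)|^2\le Z(f^-)Z(f^+), \tag{6.7}$$
where $f^\pm$ is the $r$-symmetric function which agrees with $f$ on $\Lambda_\pm$.

We finish as in [15,16]. The function $Z(f)$ is continuous and depends only on the differences $f_x-f_y$. By (6.3), it tends to zero when any of them diverges. Thus $|Z|$ attains its maximum. Choose a maximizer with the smallest number of bonds on which $f_x\ne f_y$.

Suppose that such a bond exists, and let $r$ bisect it. By (6.7), both $f^-$ and $f^+$ are maximizers. At least one of them has fewer such bonds, which is a contradiction. Hence a constant function is a maximizer, and $|Z(f)|\le Z(0)$.

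For real $h$, we have
$$Z(h\varphi)/Z(0)=e^{-\kappa Eh^2/2}\langle\!\langle e^{\kappa EhY(\varphi)}\rangle\!\rangle.$$
Adding the real parts for $h$ and $-h$ and expanding to second order gives (6.5). ∎

## 7 Long-range order

### 7.1 Passage from one scale to the next

We prove Theorem 2. Let $\varphi_k$ be a real orthonormal eigenbasis of $\mathcal L$. The eigenvalues are $E_k=2\sum_j(1-\cos k^{(j)})$, with $k\in(\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$. Since $E_k\ge4|k|^2/\pi^2$, there is a constant $c_d$ such that
$$\frac1N\sum_{k\ne0}e^{-sE_k}\le c_ds^{-d/2}\qquad\text{for all }L\text{ and }s>0. \tag{7.1}$$
Put $O_k=\sum_x\varphi_k(x)\varepsilon_xM_x^{12}$. By (3.3),
$$q_\Lambda(s)=\frac1N\sum_ke^{-sE_k}\langle O_k^2\rangle.$$
This decreases to $q_\Lambda$ as $s\to\infty$, which gives the lower bound in (2.4). With $R_k=e^{-sE_k}-e^{-2sE_k}$,
$$q_\Lambda(s)-q_\Lambda(2s)=\frac1N\sum_{k\ne0}R_k\langle O_k^2\rangle,\qquad0\le R_k\le\min(1,sE_k)\,e^{-sE_k}. \tag{7.2}$$
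We estimate this sum in three steps, first for $\beta<\infty$.

*Averaging in time.* Let
$$G_k(\tau)={\rm Tr}\bigl[e^{-(\beta-\tau)H}O_ke^{-\tau H}O_k\bigr]\big/{\rm Tr}\,e^{-\beta H}.$$
The eigenfunction expansion and the inequality $e^{-u}\ge1-u$ give
$$G_k(\tau)\ge\langle O_k^2\rangle-\frac\tau2\langle[O_k,[H,O_k]]\rangle.$$
The expansion converges absolutely, because $O_k$ preserves the domain of $H$ and $[H,O_k]$ is $H$-bounded. Since $M_x^{12}=2n_{x\uparrow}-1$,
$$[O_k,[H,O_k]]=4\sum_{b=\{x,y\}}(\varphi_k(x)+\varphi_k(y))^2(t_b+gQ_b)K_{b\uparrow}.$$
By Lemma 4(b), its expectation is at most $16dJ$.

Define $\widetilde Y_x=|\Omega|^{-1}\int_\Omega\Phi_x^{12}(\tau,\tau)\,d\tau\,d\tau'$. Then $\langle\!\langle\widetilde Y(\varphi_k)^2\rangle\!\rangle$ is an average of $G_k(\tau)$ over $0\le\tau\le T$. Hence
$$\langle O_k^2\rangle\le\langle\!\langle\widetilde Y(\varphi_k)^2\rangle\!\rangle+8dJT. \tag{7.3}$$

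*Separating the two times.* For $x\ne y$, apply Lemma 4(a) to $\psi_x^2$ and then to $\psi_y^2$. This gives
$$\bigl|\langle\!\langle\widetilde Y_x\widetilde Y_y\rangle\!\rangle-\langle\!\langle Y_xY_y\rangle\!\rangle\bigr|\le4dJ\delta.$$
For $x=y$, the difference is at most $2$ by (4.5).

The kernel $\sum_kR_k\varphi_k(x)\varphi_k(y)$ equals $p_s(x,y)-p_{2s}(x,y)$. The sum of its absolute values along any row is at most $2$. Its diagonal entries are nonnegative, and their average is at most $c_ds^{-d/2}$. Therefore,
$$\frac1N\sum_kR_k\langle\!\langle\widetilde Y(\varphi_k)^2\rangle\!\rangle\le\frac1N\sum_kR_k\,{\rm Re}\,\langle\!\langle Y(\varphi_k)^2\rangle\!\rangle+8dJ\delta+2c_ds^{-d/2}. \tag{7.4}$$

*Using the infrared bound.* By (6.5), (7.1) and (7.2), the sum on the right-hand side of (7.4) is at most $c_ds^{1-d/2}/\kappa$. Collecting the estimates, we obtain
$$q_\Lambda(s)-q_\Lambda(2s)\le c_d(8dJT+2)\,s^{-d/2}+8dJ\delta+\frac{8e\,c_d\,s^{1-d/2}}{\lambda\omega\delta T}. \tag{7.5}$$

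The parameters $\delta$ and $T$ are auxiliary, so we may choose them separately for each $s\ge1$. We take
$$\delta=\frac{s^{-1/4}}{A^2\omega},\qquad T=\frac1{A\lambda}\times\begin{cases}1,&d\ge3,\\s^{1/2},&d=2.\end{cases}$$
The hypotheses imply $\omega\delta\le1$, $\delta\le T$ and $J\le5A\lambda$. For $d\ge3$, they also imply $T\le\beta$. In the case $\beta=\infty$, we apply (7.5) for $\beta\ge T$ and let $\beta\to\infty$ at fixed $\Lambda$ and $s$.

Every term in (7.5) is now at most $s^{-1/4}$ times a constant depending only on $A$ and $d$. Summing over $s,2s,4s,\ldots$ proves (2.4). ∎

### 7.2 Order on a fixed scale at high frequency

Let $h_d$ be the ground-state energy per site of the Heisenberg Hamiltonian $\sum_{\{x,y\}}\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y$ on $\mathbb Z^d$. We call a translation-invariant spin state $\rho$ a *minimizer* if its energy per site equals $h_d$. Define a probability measure $\mu_\rho$ on the momentum torus by
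$$\int e^{ik\cdot x}\mu_\rho(dk)=\tfrac13\varepsilon_x\,\rho(\boldsymbol\sigma_0\cdot\boldsymbol\sigma_x).$$
Its atom at $k=0$ is the Néel long-range order of $\rho$. Averaging $\rho$ over spin rotations, lattice symmetries or time reversal does not change this atom.

**Proposition 7.** *Every minimizer satisfies $\mu_\rho(\{0\})\ge0.014$ if $d\ge3$, and $\mu_\rho(\{0\})\ge0.00304$ if $d=2$.*

The case $d\ge3$ is proved in Appendix B. The case $d=2$ is Corollary 1.3 of [12], which uses [13]. That corollary states that, in every symmetrized minimizer on $\mathbb Z^2$, the spectral measure of one component of $\mathbf S=\boldsymbol\sigma/2$ has mass at least $0.00076$ at $(\pi,\pi)$. Our normalization multiplies this number by $4$.

*Proof of Theorem 1:* If the theorem were false, the stated bound would fail along a sequence of parameters with
$$L\to\infty,\qquad\lambda/\omega\to0,\qquad t/\lambda\to0,\qquad\beta\lambda\to\infty, \tag{7.6}$$
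where $\beta=\infty$ if $d=2$. In Appendix A, we prove that (7.6) implies
$$\liminf\frac1N\sum_b\langle K_b^2\rangle\ge d-h_d. \tag{7.7}$$

Restrict the Gibbs states to the algebra generated by the $\boldsymbol\sigma_x$, and average over translations. Along a subsequence, these states converge to a translation-invariant spin state $\rho$ on $\mathbb Z^d$. By (3.4) and (7.7), $\rho$ is a minimizer.

The kernel $p_s$ is the periodization of the summable heat kernel on $\mathbb Z^d$, and $|C(x,y)|\le1$. Hence, for each fixed $s$,
$$\lim q_\Lambda(s)=\int e^{-sE_k}\mu_\rho(dk).$$
Theorem 2 applies with $A=1$ for all late members of the sequence. Letting $s\to\infty$ afterwards, we find
$$\lim q_\Lambda=\mu_\rho(\{0\}).$$
By Proposition 7, this limit is strictly larger than the bound in Theorem 1. This is a contradiction. ∎

### 7.3 Spontaneous pair amplitude

We prove Corollary 3 by a trial-state argument of the type used in [24]. We give the details because the phonon operators are unbounded.

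By (3.2), one has $\|P\|\le N$ and $\langle P^2\rangle=N^2q_\Lambda/2$. Let $\beta<\infty$, let $\varrho$ be the Gibbs density matrix of $H$, and put
$$A_\pm=\cos\Bigl(\frac\pi4\mp\frac P{2N}\Bigr),\qquad\varrho_\pm=2A_\pm\varrho A_\pm,\qquad V=e^{iP/(2N)}.$$
The symmetry $c\to ic$ of $H$ reverses $P$. Since $2A_\pm^2=1\pm\sin(P/N)$, the $\varrho_\pm$ are states with equal energies and equal entropies. Moreover,
$$\varrho_++\varrho_-=V\varrho V^\dagger+V^\dagger\varrho V.$$
Thus the entropy of $\varrho_+$ is at least that of $\varrho$ minus $\log2$.

Conjugation by $V^{\pm1}$ changes $K_b$ by a combination of the $\gamma_x^\alpha\gamma_y^{\alpha'}$ with coefficients $O(1/N)$. By Lemma 4(b), the energies of $\varrho_+$ and $\varrho$ differ by $O(J)$, uniformly in the volume. Finally,
$${\rm Tr}\,\varrho_+P=\langle P\sin(P/N)\rangle\ge(\sin1)\langle P^2\rangle/N\ge0.4\,Nq_\Lambda.$$

Let $\mathcal F(B)$ be the free energy of $H-BP$. Its concavity and the Gibbs variational principle give, for $B>0$,
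$$B\langle P\rangle_B\ge\mathcal F(0)-\mathcal F(B)\ge0.4\,BNq_\Lambda-O(J+\beta^{-1}).$$
This bound passes to the limit $\beta\to\infty$. Dividing by $BN$ and letting $L\to\infty$ completes the proof. ∎

## A Proof of the inequality (7.7) for the mean energy

Choose units with $\lambda=1$, so that $g^2=\omega$. Put $\mathcal K=\sum_bK_b^2$ and $k_*=d-h_d$.

The normalized projection onto the top eigenspace of $\mathcal K$ is an O(4)-invariant state of the electrons. By (3.4), $\|\mathcal K\|\le dN-\mathcal E_\Lambda$, where $\mathcal E_\Lambda$ is the Heisenberg ground-state energy on $\Lambda$. Hence $\limsup\|\mathcal K\|/N\le k_*$.

Completing the square on each bond gives, for $0\le u<1$,
$$H\ge uH_{\rm ph}-\frac{\mathcal K}{1-u}-2dtN. \tag{A.1}$$

Next we bound the ground-state energy $E_0$ of $H$ from above. Take a cube of side $\ell$. Let $\Psi$ be a normalized Heisenberg ground state in the cube with open boundaries, realized with one electron per site and with all phonons in the vacuum. Put $k_\ell=\sum_b\langle\Psi,K_b^2\Psi\rangle$, where the sum runs over the bonds of the cube. Then $k_\ell/\ell^d\to k_*$ as $\ell\to\infty$. The vector
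$$\Psi'=\Psi+\frac g\omega\sum_ba_b^\dagger K_b\Psi$$
has squared norm $1+k_\ell/\omega$, and
$$\Bigl\langle\Psi',\sum_b(\omega a_b^\dagger a_b-gQ_bK_b)\Psi'\Bigr\rangle=k_\ell-2k_\ell=-k_\ell.$$

Place $\lfloor2L/\ell\rfloor^d$ disjoint copies of the normalized $\Psi'$ in $\Lambda$. Leave all other sites empty and all other phonons in the vacuum. The other bonds then contribute only through the bare hopping, whose total norm is at most $2dtN$. Taking the limit (7.6), and then $\ell\to\infty$, we obtain
$$\limsup E_0/N\le-k_*. \tag{A.2}$$

For $\beta<\infty$, the convexity of $\log{\rm Tr}\,e^{-\beta H}$ and the bound ${\rm Tr}\,e^{-\beta H}\ge e^{-\beta E_0}$ imply
$$\langle H\rangle\le\frac2\beta\log{\rm Tr}\,e^{-\beta H/2}+2E_0.$$
By (A.1) with $0<u<1$,
$$\frac{\langle H\rangle}N\le\frac{\|\mathcal K\|}{(1-u)N}+2dt+\frac2\beta\Bigl[\log4-d\log(1-e^{-\beta u\omega/2})\Bigr]+\frac{2E_0}N.$$
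Taking the limit (7.6), and then $u\to0$, gives $\limsup\langle H\rangle/N\le-k_*$. For $\beta=\infty$, this is (A.2) itself. Finally, (A.1) with $u=0$ gives $\langle\mathcal K\rangle\ge-\langle H\rangle-2dtN$, and (7.7) follows. ∎

## B Proof of Proposition 7 for $d\ge3$

The argument of Kennedy, Lieb and Shastry [17] concerns ground states on tori. We extend it to every minimizer. A corresponding extension for $d=2$ is given in [12].

Symmetrize $\rho$ under spin rotations and lattice symmetries, and write $\mu=\mu_\rho$. Put
$$\xi=-\rho(\sigma_0^3\sigma_{e_j}^3)=-h_d/(3d).$$
Comparison with the Néel product state gives $\xi\ge1/3$.

Let $\tilde\sigma_x=\varepsilon_x\sigma_x^3$, and let $H_\Lambda^{\rm H}$ be the Heisenberg Hamiltonian on $\Lambda$. We use the Gaussian domination bound of [15,17]: for every real function $f$ on $\Lambda$,
$$H_\Lambda^{\rm H}-(\tilde\sigma,\mathcal Lf)+\tfrac12(f,\mathcal Lf)\ge\mathcal E_\Lambda. \tag{B.1}$$

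Let $u(k)$ and $w(k)$ be real even trigonometric polynomials, and let $U$ and $W$ be the corresponding convolution operators. For $v>0$ and $z\in\mathbb R^\Lambda$, define the diagonal spin operator
$$G_z=(2\pi v)^{-N/4}\exp\bigl(-\|z-W\tilde\sigma\|^2/(4v)\bigr).$$
It satisfies $\int G_z^2\,dz=1$. Take $f=Uz/v$ in (B.1), multiply by $G_z$ on both sides, and integrate over $z$.

A spin exchange on the bond $\{x,x'\}$ changes $\tilde\sigma$ by $\pm2(\delta_x+\delta_{x'})$. The integration therefore multiplies this term of $H_\Lambda^{\rm H}$ by $e^{-n_j/(2v)}$. Here $j$ is the direction of the bond, and for large $L$
$$n_j=\|W(\delta_x+\delta_{x'})\|^2=\int w(k)^2(2+2\cos k^{(j)})\,dk,$$
with $dk$ the normalized Lebesgue measure. The diagonal part of $H_\Lambda^{\rm H}$ is unchanged.

Evaluate the resulting inequality in the restriction of $\rho$ to $\Lambda$, divide by $N$, and let $L\to\infty$. Since $\rho$ is a minimizer, the energy of $\rho$ cancels $\mathcal E_\Lambda$, and we get
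$$0\le2\xi\sum_j\bigl(1-e^{-n_j/(2v)}\bigr)-\frac1v\int E_kuw\,d\mu+\frac1{2v}\int E_ku^2\,dk+\frac1{2v^2}\int E_ku^2w^2\,d\mu.$$
Multiplying by $v$ and letting $v\to\infty$ yields
$$\int E_kuw\,d\mu\le\int\Bigl[\xi(4d-E_k)w^2+\tfrac12E_ku^2\Bigr]dk. \tag{B.2}$$
By uniform approximation, (B.2) holds for all continuous real even $u$ and $w$.

Put $y(k)=d^{-1}\sum_j\cos k^{(j)}$, so that $E_k=2d(1-y)$, and let $y_+=\max(y,0)$. Take a continuous even function $F$ with $0\le F\le y_+$ which vanishes near $k=0$. Choose $u$ and $w$ so that $E_kuw=F$ and the two terms on the right-hand side of (B.2) are equal pointwise. Then
$$\int F\,d\mu\le\sqrt{2\xi}\int F\sqrt{\frac{1+y}{1-y}}\,dk.$$
Let $F$ increase to $y_+$ on $k\ne0$, and use the sum rule $\int y\,d\mu=\xi$. This gives
$$\mu(\{0\})\ge\xi-\sqrt{2\xi}\,I_d,\qquad I_d=\int y_+\sqrt{\frac{1+y}{1-y}}\,dk. \tag{B.3}$$

It remains to estimate $I_d$. The function $y$ is the average of the analogous functions built from three of the coordinates. By convexity, as in [18], $\int(1-y)^{-1}dk$ is at most its value for $d=3$. That value is Watson's integral $1.51638\ldots$ [25].

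The distribution of $y$ is symmetric, and $\int y^2dk=1/(2d)\le1/6$. Jensen's inequality therefore gives
$$\int_{y<0}\frac{1+y}{1-y}\,dk=\frac12\int\frac{1-|y|}{1+|y|}\,dk\ge\frac12\cdot\frac{1-6^{-1/2}}{1+6^{-1/2}}>0.21.$$
By the Schwarz inequality,
$$I_d^2\le\int y_+^2\,dk\int_{y>0}\frac{1+y}{1-y}\,dk\le\frac1{12}\,(2\times1.5164-1-0.21)<0.39^2.$$
The function $\xi-0.39\sqrt{2\xi}$ is increasing for $\xi\ge1/3$. Hence (B.3) gives
$$\mu(\{0\})\ge\tfrac13-0.39\sqrt{2/3}>0.014.$$
This proves the proposition for $d\ge3$. ∎
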